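# Exact Capacity-Distortion Regions for Multi-User Joint State and Message Communications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint state and message communications with strictly causal, noisy state information and feedback is considered. Li et al. found the capacity-distortion function of the point-to-point channel and gave inner and outer bounds for the degraded broadcast channel (BC) and the multiple access channel (MAC). This paper determines the exact regions of both of their quadratic-Gaussian multi-user models, for all powers, noise levels and distortions.

For the BC with feedback from the stronger receiver, the region has a closed form and is achieved by two cascaded all-pass filters. With perfect state information, it can be approached within half a bit without feedback. For the MAC, a linear feedback code with at most three modes meets a dependence balance converse. Both earlier inner bounds are shown to be strictly suboptimal, whatever auxiliary variables are used. For finite alphabets, the point-to-point formula is extended to an exact BC region when the weaker receiver recovers a function of the state losslessly.

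**Index Terms.** Joint state and message communications, capacity-distortion region, feedback, dependence balance.

## I. Introduction

A receiver in a joint state and message communications (JSMC) system has two tasks: decoding data and reconstructing the channel state. The problem arises when one waveform serves both communication and sensing. Its limits are described by the capacity-distortion (C-D) trade-off.

For one user with strictly causal state information, the trade-off was found in [2] without feedback and in [3] with feedback. Li, Chen, Andrei, Djuhera, Mönich and Boche [1] extended it to noisy side information at the transmitter (SI-T) and partial feedback. For the degraded BC and the MAC, they obtained inner and outer bounds. They left open whether their successive refinement scheme is optimal for the BC, and whether the C-D region of a quadratic-Gaussian MAC can be found.

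Exact multi-user results are known under other assumptions. The BC is solved when only the stronger receiver estimates the state [4], [1]. The MAC with causal, independent state components is solved for nearly lossless reconstruction [5]. Without an estimation task, Gaussian MACs are solved with strictly causal state and no receiver noise [6], [7], with feedback and no state [8], and with feedback and noncausal state [9]. Data can also be broadcast optimally together with a Gaussian source [10] or a noncausally known state [11]. In those last two settings the encoder can precode against the whole analog signal, which strict causality rules out.

This paper answers both questions of [1]. For the BC, successive refinement is optimal when the weaker receiver is lossless, on every nontrivial finite degraded channel whose feedback depends only on the stronger output (Theorem 1). It is not optimal in general. We find the exact region of the Gaussian BC with feedback from the stronger receiver (Theorem 2), and show that the inner bound of [1] can miss the optimal distortion by an unbounded factor (Proposition 1). The optimal code never quantizes the state. It adds a strictly causal signal that turns the state into an amplified rotation of itself.

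For the Gaussian MAC of [1], we find the whole C-D region (Theorem 4). To our knowledge, this region is new even without a distortion constraint. The code runs two Kalman predictors, one on what the encoders jointly observe and one on what the decoder observes. The encoders transmit the difference of the two predictions coherently.

Several tools come from earlier work. Message points and linear feedback codes are due to [12], [8]. Their all-pass and state-space descriptions appear in [13], [14]. The BC converse combines the entropy power argument for feedback in [15] with the rate-distortion bound, and the resulting region resembles that of [10]. The MAC converse uses dependence balance [16]. Gaussian optimality for such bounds was established in [17], [18]. We prove the version needed here directly from the I-MMSE formula [19], by a monotonicity argument related to the single-crossing property [20].

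## II. Notation and Preliminaries

Logarithms are natural, $\mathsf C(x)=\frac12\log(1+x)$, and $[n]=\{1,\dots,n\}$. Messages are independent and uniform. A tuple of rates and distortions is *achievable* if some sequence of codes has $\frac1n\log|\mathcal M_k|\to R_k$, vanishing error probability, and expected per-letter distortions whose upper limits do not exceed the targets. The achievable set is closed, by a diagonal argument. Power constraints hold in expectation, averaged over the block.

In the Gaussian models, $S\sim\mathcal N(0,Q)$, $W\sim\mathcal N(0,N)$ and $W_T\sim\mathcal N(0,N_T)$ are independent and memoryless, with $Q,N>0$ and $0\le N_T<\infty$. The SI-T is $S_T=S+W_T$. Put
$$J=S+W,\qquad \tilde S=\mathbb E[S|S_T,J],\qquad A=\mathbb E[S|S_T],$$
and
$$\nu=Q+N,\quad \delta=\frac{QNN_T}{QN+QN_T+NN_T},\quad q=Q-\delta,\quad \eta=\nu-\frac{Q^2}{q},\quad \mu=N+\frac{QN_T}{Q+N_T}.\tag{1}$$
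Then $J$, $S-\tilde S$ and $\tilde S$ have variances $\nu$, $\delta$ and $q$. Gaussian regression gives three decompositions into independent summands:
$$J=\tfrac Qq\tilde S+J',\qquad \tilde S=\tfrac Q\nu J+S',\qquad J=A+G.\tag{2}$$
Here $J'$, $S'$ and $G$ have variances $\eta$, $q\eta/\nu$ and $\mu$. Moreover $0<\eta<\nu$, $0<\mu<\nu$, and $G$ is independent of $S_T$. Define
$$R_s(D)=\frac12\log^+\frac{q\eta}{\nu(D-\delta)},\tag{3}$$
with $R_s(D)=\infty$ for $D\le\delta$. In this notation, the point-to-point Gaussian C-D function of [1] is $\mathsf C(P/\nu)-R_s(D)$.

**Lemma 1.** *Let $S^n-\tilde S^n$ be independent of $(\tilde S^n,\Omega)$, and let $\hat S^n(\Omega)$ have mean squared error $D$ per letter. Then*
$$\tfrac1n\mathbb E\|\tilde S^n-\hat S^n\|^2=D-\delta,\qquad I(\tilde S^n;\Omega)\ge\frac n2\log\frac q{D-\delta}.$$

*Proof.* The identity follows from orthogonality. The inequality is the Gaussian rate-distortion bound. ∎

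Every signal below depends on the state only through $(S_T^n,J^n)$, so the lemma always applies.

**Lemma 2.** *Let $M$ be uniform on $[L]$, let $\xi$ be independent and uniform on $(0,1)$, and let $\Phi$ be the standard normal distribution function. The message point $\theta=\Phi^{-1}((M-\xi)/L)$ is $\mathcal N(0,1)$. If $L^2\mathbb E(\theta-\hat\theta)^2\to0$, then $M$ can be recovered from $\hat\theta$ with vanishing error probability.*

*Proof.* The variable $L\Phi(\theta)=M-\xi$ is uniform on $(0,L)$, and $\Phi$ is 1-Lipschitz. Hence, for every $\tau>0$, the probability that $\lceil L\Phi(\hat\theta)\rceil\ne M$ is at most $2\tau+L^2\mathbb E(\theta-\hat\theta)^2/\tau^2$. ∎

**Remark 1.** The Gaussian codes use three conventions.

1. Encoders may randomize. One initial sample of $S_T$ supplies countably many independent uniform variables.
2. Power $P+o(1)$ is reduced to $P$ by appending $o(n)$ idle channel uses.
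3. Estimates are projected onto the ball of radius $2\sqrt{nQ}$. This does not increase the error when $S^n$ lies in the ball. By the Cauchy-Schwarz inequality, events of vanishing probability then contribute $o(1)$ to the distortion.

## III. Degraded Broadcast Channel

### A. Channel Model

The model is that of [1]. The pairs $(S_i,S_{T,i})$ are i.i.d., the channel is $P_{Y_1Y_2|XS}$, and $(X,S_T)-Y_1-Y_2$ is a Markov chain. The input $X_i$ is a function of $(M_1,M_2,S_T^{i-1},Z^{i-1})$, where $Z=\psi(Y_1,Y_2)$ is the feedback. Decoder $k$ observes $Y_k^n$, decodes $M_k$, and estimates $S^n$ under a distortion measure $d_k$. The C-D region $\mathcal C^{\rm BC}(D_1,D_2)$ is the set of achievable rate pairs.

The inner bound $\mathcal R^{\rm BC}(D_1,D_2)$ of [1, Theorem 2] consists of the nonnegative pairs with
$$\begin{aligned}R_2&<I(U;Y_2)-I(V_2;S_T,Z,X|U,Y_2),\\ R_1&<I(X;V_2,Y_1|U)-I(V_1;S_T,Z|U,X,V_2,Y_1).\end{aligned}\tag{4}$$
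Here $(U,X)$ is independent of $(S,S_T)$, and $(V_1,V_2)$ is generated from $(U,X,S_T,Z)$. Estimators based on $(U,X,V_1,V_2,Y_1)$ and on $(U,V_2,Y_2)$ must attain $D_1$ and $D_2$.

The quadratic-Gaussian BC is
$$Y_1=X+S+W_1,\qquad Y_2=Y_1+W_2,$$
with independent noises of variances $N_1,N_2>0$, power $P>0$, and squared error at both decoders. Section II applies with $W=W_1$ and $N=N_1$.

### B. Main Results

We begin with finite alphabets. Let $F=f(S)$ also be a function of $S_T$, and let $d_2(s,\hat f)=\mathbb 1\{f(s)\ne\hat f\}$.

**Theorem 1.** *Let $Z$ be a function of $Y_1$, and let $I(X;Y_2)>0$ for some $P_X$. A nonnegative pair $(R_1,R_2)$ lies in $\mathcal C^{\rm BC}(D_1,0)$ if and only if $(R_1,R_2,D_1)$ lies in the closure of the set of real triples satisfying*
$$\begin{aligned}R_2&\le I(U;Y_2)-H(F|U,Y_2),\\ R_1&\le I(X;Y_1|U,F)-I(V;S_T|U,X,F,Y_1),\\ D_1&\ge\mathbb E\,d_1\big(S,h(U,X,F,V,Y_1)\big)\end{aligned}\tag{5}$$
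*for some $P_{UX}$, $P_{V|UXS_TZ}$ and $h$, with $U$ and $V$ finite.*

*Proof.* See Appendix A. ∎

A constant $F$ gives the known case in which only Decoder 1 estimates. Taking also $Y_2=Y_1$ and $R_2=0$ gives the point-to-point formula [1, Theorem 1].

For the Gaussian BC, both receivers may be lossy. Write
$$\alpha=(P+\nu+N_2)e^{-2R_2}.$$

**Theorem 2.** *For every feedback function $\psi$, each achievable tuple of the quadratic-Gaussian BC satisfies*
$$\nu e^{2R_1}+N_2\le\alpha,\tag{6a}$$
$$D_1\ge\delta+\frac{q\eta e^{2R_1}}{\alpha-N_2},\tag{6b}$$
$$D_2\ge\delta+\frac{q(\eta e^{2R_1}+N_2)}{\alpha}.\tag{6c}$$
*If $Z$ determines $Y_1$, these conditions are also sufficient.*

*Proof.* See Appendix B. In outline, one all-pass filter amplifies $\tilde S$. A second amplifies the resulting output and carries $M_1$ in its initial condition. An ordinary codeword for $M_2$ is added on top. Both filters are orthogonal maps, so undoing them keeps the noise white at both decoders. ∎

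Thus, once the rates are fixed, both decoders attain their smallest distortions simultaneously. With perfect SI-T, little of this depends on feedback.

**Theorem 3.** *Let $N_T=0$, and let $\psi$ be arbitrary, including $Z=\varnothing$. If $(R_1,R_2,D_1,D_2)$ satisfies (6), then*
$$\big((R_1-\mathsf C(Q/\nu))^+,\;R_2,\;D_1,\;D_2\big)$$
*is achievable. Hence (6) is exact when $R_1=0$, and otherwise overstates $R_1$ by less than half a bit.*

*Proof.* See Appendix C. ∎

The next result covers all auxiliary variables in (4), Gaussian or not, with $\mathbb EX^2\le P$.

**Proposition 1.** *Let*
$$D_0=\frac{Q(N_1+N_2)}{Q+N_1+N_2},\qquad t=\max\Big\{1,\frac{D_0-\delta}{D_2-\delta}\Big\}.$$
*For every $\psi$, each pair in $\mathcal R^{\rm BC}(D_1,D_2)$ satisfies*
$$(D_1-\delta)(\alpha-tN_2)\ge q\eta e^{2R_1}.\tag{7}$$
*In particular, that region cannot meet (6b) with equality when $D_2<D_0$.*

*Proof.* See Appendix D. ∎

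### C. Examples

*1) Loss of successive refinement.* Let $R_1=R_2=0$ and let $D_2$ be minimal. By (7), the value of $D_1-\delta$ in the inner bound exceeds the optimum by a factor of at least
$$\frac{(P+\nu)(\nu+N_2)}{\nu(P+\nu+N_2)}.$$
This is unbounded as $P,N_2\to\infty$. For $N_T=0$ we have $\delta=0$, and by Theorem 3 the loss occurs even without feedback.

For the parameters of [1], namely $P=5$, $Q=N_1=N_2=1$ and $N_T=0.3$, the optimal pair is $(D_1,D_2)\approx(0.277,0.367)$. At this $D_2$, the inner bound requires $D_1>0.304$.

*2) Role of feedback.* Let $N_T>0$ and $Z=\varnothing$. Then $D_2\ge\operatorname{Var}[S|S_T,J+W_2]>\delta$ at every power. The right side of (6c) tends to $\delta$ as $P\to\infty$. The sufficiency part of Theorem 2 therefore fails without feedback.

## IV. Multiple Access Channel

### A. Channel Model

The quadratic-Gaussian MAC of [1] is
$$Y=X_1+X_2+S+W.$$
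The input $X_{k,i}$ is a function of $(M_k,S_T^{i-1},Y^{i-1})$ and has power constraint $P_k>0$. The decoder recovers both messages and estimates $S^n$ under squared error. The C-D region is denoted by $\mathcal C^{\rm MAC}(D)$.

### B. Main Results

For a $2\times2$ covariance matrix $K$, let $K_{1|2}$ and $K_{2|1}$ be the conditional variances under $\mathcal N(0,K)$. Let $K_+=K_{11}+K_{22}+2K_{12}$. When $K_{kk}\le P_k$ for both $k$, put
$$\Gamma(K)=\Big(\sqrt{P_1-K_{11}}+\sqrt{P_2-K_{22}}\Big)^2.$$

**Theorem 4.** *A nonnegative pair $(R_1,R_2)$ lies in $\mathcal C^{\rm MAC}(D)$ if and only if some $K\succeq0$ with $K_{kk}\le P_k$ satisfies*
$$R_1\le\mathsf C(K_{1|2}/\mu),\qquad R_2\le\mathsf C(K_{2|1}/\mu),\tag{8a}$$
$$R_1+R_2=\mathsf C(K_+/\mu),\tag{8b}$$
$$R_1+R_2+R_s(D)\le\mathsf C\Big(\frac{K_++\Gamma(K)}{\nu}\Big).\tag{8c}$$

*Proof.* The converse is in Appendix E and achievability is in Appendix F. ∎

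The encoders can subtract $A$ from the feedback, so they see noise of variance $\mu$, while the decoder sees variance $\nu$. In the optimal code, $K$ is the covariance of the part of the inputs that cannot be predicted from the encoders' common observations. The remaining powers combine coherently into $\Gamma(K)$. The equality (8b), together with (8a), is the dependence balance constraint.

**Proposition 2.** *Let $P_1=P_2=P$. Then $(R,R)\in\mathcal C^{\rm MAC}(D)$ if and only if*
$$\nu\big(e^{4R+2R_s(D)}-1\big)\le4P-\mu\big(e^{2R}-e^{-2R}\big).\tag{9}$$
*For all auxiliary variables, each pair $(R,R)$ in the inner bound [1, Theorem 4] satisfies (9) with the right side reduced by $\mu(e^R-e^{-R})^2$.*

*Proof.* See Appendix G. ∎

The full-cooperation outer bound of [1] has $4P$ on the right side of (9). Hence neither bound of [1] is tight whenever a positive symmetric rate is achievable.

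### C. Examples

*1) The example of [1].* Let $P_1=P_2=5$, $Q=N=1$, $N_T=0.3$ and $D=0.35$. With $y=e^{2R}$, condition (9) reads $50y^2+16(y-1/y)\le286$.

| | Sum rate at $R_1=R_2$ (bits) |
|---|---|
| Inner bound of [1] | at most 1.152 |
| Exact value | 1.180 |
| Outer bound of [1] | 1.258 |

*2) Limiting cases.* Without a distortion constraint, setting $\mu=\nu$ in (8) gives Ozarow's region [8]. Letting $\mu\to0$ gives the full-cooperation region of [6].

## V. Conclusion

The C-D regions of the quadratic-Gaussian MAC, and of the quadratic-Gaussian BC with feedback from the stronger receiver, have been determined for all parameters. Neither inner bound of [1] is tight, although the BC bound is tight in the lossless setting of Theorem 1.

The regions of general finite channels with lossy reconstruction are not settled here. Neither is the exact Gaussian BC region without feedback of $Y_1$, apart from the case $N_T=0$, $R_1=0$.

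## Appendix A. Proof of Theorem 1

### A. Converse

Let $M=(M_1,M_2)$ and
$$U_i=(M_2,F^{i-1},Y_1^{i-1}),\qquad V_i=(M,S_T^{i-1},F_{i+1}^n,Y_1^{i-1},Y_{1,i+1}^n).$$
Vanishing Hamming distortion implies $H(F^n|Y_2^n)=o(n)$. With Fano's inequality,
$$n(R_2+H(F))-o(n)\le I(M_2,F^n;Y_2^n)\le\sum_iI(U_i,F_i;Y_{2,i}).$$
The last step holds because $F_{i+1}^n$ is independent of everything up to time $i$, and $Y_2^{i-1}$ is a degraded version of $Y_1^{i-1}$ that is not fed back. Since $U_i$ and $F_i$ are independent,
$$I(U_i,F_i;Y_{2,i})-H(F)=I(U_i;Y_{2,i})-H(F_i|U_i,Y_{2,i}).$$

For Decoder 1,
$$nR_1-o(n)\le I(M_1,S_T^n;Y_1^n|M_2,F^n)-I(S_T^n;Y_1^n|M,F^n).$$
Expanding over $Y_{1,i}$, the first term equals $\sum_iI(X_i,S_{T,i};Y_{1,i}|U_i,F_i)$. Expanding over $S_{T,i}$, the second equals $\sum_iI(S_{T,i};V_i,Y_{1,i}|U_i,X_i,F_i)$, because $V_i$ determines $(U_i,X_i)$. The difference is
$$\sum_i\big[I(X_i;Y_{1,i}|U_i,F_i)-I(V_i;S_{T,i}|U_i,X_i,F_i,Y_{1,i})\big].$$

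Time $i$ influences later inputs only through $(S_{T,i},Z_i)$. Hence $V_i-(U_i,X_i,S_{T,i},Z_i)-(S_i,Y_{1,i},Y_{2,i})$ is a Markov chain. Decoder 1's $i$th estimate is a function of $(V_i,Y_{1,i})$. Adjoining a uniform time index to $U$ gives (5) up to $o(1)$.

### B. Achievability

Taking $V_2=F$ and $V_1=V$ in (4) gives the rate expressions in (5). We use [1, Theorem 2] only when $Z$ is a function of $Y_1$. Then $(U,V_2)-Y_1-Y_2$ is a Markov chain, so Decoder 1 can repeat every step of Decoder 2.

It remains to reach the closure. By hypothesis, time division with constant $V_1,V_2$ makes both right sides of (4) at least some $c>0$. Approximate the target within $\epsilon^2$ by a triple satisfying (5). Mix in the time-division choice with weight $\epsilon$, placing the selector in $U$.

The right sides of (4) are now at least $(1-\epsilon)(R_k-\epsilon^2)+\epsilon c$, which exceeds $(1-\epsilon)R_k$ for small $\epsilon$. The distortions increase by $O(\epsilon)$. Let $\epsilon\to0$. ∎

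## Appendix B. Proof of Theorem 2

### A. Converse

For a subcollection $\Omega$ of $(M_1,M_2,\tilde S^n)$, define
$$\mathsf N_1(\Omega)=\frac1{2\pi e}\exp\Big(\frac2n\sum_ih(Y_{1,i}|\Omega,Y_1^{i-1},Y_2^{i-1})\Big),\qquad \mathsf N_2(\Omega)=\frac1{2\pi e}\exp\Big(\frac2nh(Y_2^n|\Omega)\Big).$$
These quantities have three properties.

1. Adjoining $\Omega'$ divides $\mathsf N_2$ by $\exp(\frac2nI(\Omega';Y_2^n|\Omega))$ and divides $\mathsf N_1$ by $\exp(\frac2nI(\Omega';Y_1^n,Y_2^n|\Omega))$. For the latter, the sum defining $\mathsf N_1$ equals $h(Y_1^n,Y_2^n|\Omega)-nh(W_2)$.

2. $\mathsf N_2(\Omega)\ge\mathsf N_1(\Omega)+N_2$. To see this, condition $h(Y_{2,i}|\Omega,Y_2^{i-1})$ further on $Y_1^{i-1}$ and apply the conditional entropy power inequality. Then average over $i$, using the convexity of $x\mapsto\log(e^x+N_2)$.

3. $\mathsf N_2(\varnothing)\le P+\nu+N_2$, $\mathsf N_1(M_1,M_2)\ge\nu$, and $\mathsf N_1(M_1,M_2,\tilde S^n)\ge\eta$. The first bound holds because $X_i$ is independent of $(J_i,W_{2,i})$. The others follow by conditioning also on $X_i$.

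Fano's inequality and these properties give, up to $o(1)$,
$$\nu e^{2R_1}\le\mathsf N_1(M_2)\le\mathsf N_2(M_2)-N_2\le\alpha-N_2,$$
$$\eta e^{2R_1}\le\mathsf N_1(M_2,\tilde S^n)\le\mathsf N_2(M_2,\tilde S^n)-N_2.$$
The first chain proves (6a). By Lemma 1 and property 1, the distortion $D_k^{(n)}$ of the code satisfies
$$\frac q{D_k^{(n)}-\delta}\le\frac{\mathsf N_k(M_2)}{\mathsf N_k(M_2,\tilde S^n)}.$$
Inserting the two chains proves (6b) and (6c).

### B. The All-Pass Filter

For $g\ge1$ and $c=\sqrt{1-g^{-2}}$, the *$g$-filter* maps $(\theta_0,a^n)$ to $(o^n,\theta_n)$ by
$$o_i=g^{-1}a_i+c\theta_{i-1},\qquad\theta_i=g^{-1}\theta_{i-1}-ca_i.$$
It is a product of plane rotations, so it is orthogonal and preserves centered i.i.d. Gaussian laws. Since $\theta_{i-1}=co_i+g^{-1}\theta_i$,
$$go_i=a_i+gc\,\theta_{i-1},\qquad\theta_0=c\sum_{i=1}^ng^{1-i}o_i+g^{-n}\theta_n.\tag{10}$$
The block $T$ that maps $a^n$ to $o^n$ satisfies $T^\top T=I-ww^\top$ for some $\|w\|\le1$. Hence any two such blocks satisfy
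$$\|T_1T_0\|_F^2\ge\|T_0\|_F^2-1\ge n-2.\tag{11}$$

### C. Encoding

Let $g_1=e^{R_1}$. By (6a), there is $g_0\ge1$ with
$$g_1^2\big(g_0^2Q^2/q+\eta\big)=\alpha-N_2.\tag{12}$$
Write $c_j=\sqrt{1-g_j^{-2}}$.

Feed $a_i=(Q/q)\tilde S_i$ into the $g_0$-filter, with an independent initial value $\theta_0\sim\mathcal N(0,Q^2/q)$. Put
$$b_i=g_0o_i+J_i'=J_i+g_0c_0\theta_{i-1}.$$
These variables are i.i.d. $\mathcal N(0,\beta)$, where $\beta=(\alpha-N_2)/g_1^2$.

Feed $b^n$ into the $g_1$-filter, and call its outputs and states $o_i'$ and $\theta_i'$. Its initial value $\theta_0'$ is $\sqrt\beta$ times the message point of $M_1$.

Finally, let $u^n(M_2)$ come from a code for the additive white Gaussian noise (AWGN) channel with power $P+\nu+N_2-\alpha$ and noise variance $\alpha$. That channel has capacity $R_2$. The encoder sends
$$X_i=u_i(M_2)+g_0c_0\theta_{i-1}+g_1c_1\theta'_{i-1}.$$
This is admissible because past SI-T and past values of $Y_1-X$ determine $(J^{i-1},\tilde S^{i-1})$.

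### D. Decoding and Analysis

By (10), $Y_{1,i}=u_i+g_1o_i'$. The sequence $g_1o'^n$ is i.i.d. $\mathcal N(0,\alpha-N_2)$ and independent of $M_2$. The term $X_i-u_i$ is centered and independent of $(J_i,M_2)$, so its variance is $\alpha-N_2-\nu$. The total power is therefore at most $P$.

Both decoders recover $M_2$ at rates approaching $R_2$ and subtract $u^n$. Decoder 1 then knows $o'^n$. By (10), it estimates $\theta_0'$ with mean squared error $\beta g_1^{-2n}$. Lemma 2 recovers $M_1$ at rates approaching $R_1$.

Let $\tau_1=0$ and $\tau_2=N_2$. The vector $Y_k^n-u^n$ has covariance $(\alpha-N_2+\tau_k)I$. Its cross-covariance with $\tilde S^n$ is $g_0g_1Q\,T_1T_0$. By (11) and (12), the per-letter error of the linear estimate of $\tilde S^n$ tends to
$$q-\frac{g_0^2g_1^2Q^2}{\alpha-N_2+\tau_k}=\frac{q(\eta g_1^2+\tau_k)}{\alpha-N_2+\tau_k}.$$
Lemma 1 and Remark 1 give (6b) and (6c) with equality. ∎

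## Appendix C. Proof of Theorem 3

Here $\tilde S=S$, $q=Q$ and $\eta=N_1$. If $R_1=0$, then $c_1=0$ and the code of Appendix B uses no feedback. This also settles $R_1\le\mathsf C(Q/\nu)$, since (6) remains true when $R_1$ is lowered. Otherwise, we replace the second filter by dirty-paper coding [21] against past states.

### A. Reference Distribution

Put $P'=N_1(e^{2R_1}-1)$, $\kappa=P'/(P'+N_1)$ and $g=g_0g_1$. By (12), $g^2Q+P'+N_1=\alpha-N_2$.

Feed $S^m$ into the $g$-filter with an independent $\theta_0\sim\mathcal N(0,Q)$. Let $X'^m$ be independent i.i.d. $\mathcal N(0,P')$, and define
$$L_t=gc\,\theta_{t-1},\qquad V_t=X_t'+\kappa L_t,\qquad O_t=X_t'+L_t+S_t+W_{1,t}.$$
Then $O^m$ is i.i.d. $\mathcal N(0,\alpha-N_2)$, and $X_t'+L_t$ has variance $\alpha-N_2-\nu$. As in Appendix B, linear estimation from $O^m$ and from $O^m+W_2^m$ attains (6b) and (6c) up to $O(1/m)$.

We have
$$V_t-\kappa O_t=\big[(1-\kappa)X_t'-\kappa W_{1,t}\big]-\kappa S_t.$$
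The bracket has variance $(1-\kappa)P'$ and is independent of $(S^m,O^m)$. Hence
$$r_t:=I(V_t;O^m)-I(V_t;L_t)=-\tfrac12\log\Big(1-\kappa+\frac{\kappa^2}{P'}\operatorname{Var}[S_t|O^m]\Big).$$
The average of these conditional variances tends to $Q(P'+N_1)/(\alpha-N_2)$. Jensen's inequality and (6a) give
$$\liminf_m\frac1m\sum_tr_t\ge-\tfrac12\log\Big(e^{-2R_1}+\frac{\kappa Q}{\alpha-N_2}\Big)\ge R_1-\mathsf C(Q/\nu).$$

### B. Codebook Generation and Encoding

Use $m$ blocks of length $n$, and run the filter across blocks in each coordinate. For block $t$, generate bins at any rate up to $(r_t-2\epsilon)^+$. Each bin contains $\lceil e^{n(I(V_t;L_t)+\epsilon)}\rceil$ independent sequences drawn from $P_{V_t}^n$.

The $t$th part of $M_1$ selects a bin. Within it, choose $v^n$ with probability proportional to $p^n_{L_t|V_t}(L_t^n|v^n)$. Send $v^n+(1-\kappa)L_t^n$ plus the corresponding part of the codeword for $M_2$, which is chosen as in Appendix B. The encoder falls silent if its total energy would exceed $mn(P+\epsilon)$.

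### C. Decoding and Analysis

We use the soft covering lemma [22]. For a random codebook of rate above $I(V;L)$, the output law of $P^n_{L|V}$ under a uniform codeword approaches $P_L^n$ in expected total variation.

Each $L_t^n$ is exactly i.i.d., and the codebooks of different blocks are independent. Averaged over codebooks, the joint law of the signals is therefore within $o(1)$ in total variation of $n$ independent copies of the reference distribution.

Thus both decoders recover $M_2$ and remove its codeword. Sequences in unselected bins are independent of all signals. When block $t$ has more than one bin, its codebook has rate below $I(V_t;O^m)$, so Decoder 1 finds the bin by the packing lemma [23]. Both decoders then apply the linear estimators.

Decoding errors, energy overflow, and empirical distortions more than $\epsilon$ above their reference values have vanishing total probability. The same therefore holds for some fixed sequence of codebooks. Apply Remark 1, then let $\epsilon\to0$ and $m\to\infty$. ∎

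## Appendix D. Proof of Proposition 1

Let $\rho=I(V_2;S_T,Z,X|U,Y_2)$. The Markov structure of (4) gives $\rho=I(V_2;X,S_T,Y_1|U,Y_2)$, and $(X,S_T,Y_1)$ determines $\tilde S$. By Lemma 1,
$$\tfrac12\log\frac q{D_2-\delta}\le I(\tilde S;U,V_2,Y_2)\le I(\tilde S;J+W_2)+\rho=\tfrac12\log\frac q{D_0-\delta}+\rho.$$
Hence $e^{2\rho}\ge t$.

Lemma 1 and the second inequality in (4) give
$$\begin{aligned}R_1+\tfrac12\log\frac q{D_1-\delta}&\le I(X;V_2,Y_1|U)+I(\tilde S;V_2,Y_1|U,X)\\&=I(X,\tilde S;Y_1|U)+I(X,\tilde S;V_2|U,Y_1)\\&\le h(Y_1|U)-\tfrac12\log(2\pi e\eta)+\rho.\end{aligned}$$
For the last step, $Y_2$ is independent of $(X,\tilde S)$ given $(U,Y_1)$. Therefore $I(X,\tilde S;V_2|U,Y_1)\le I(X,\tilde S;V_2|U,Y_1,Y_2)\le\rho$.

The first inequality in (4) gives $e^{2h(Y_2|U)}\le2\pi e\,\alpha e^{-2\rho}$. The entropy power inequality then gives $e^{2h(Y_1|U)}\le2\pi e(\alpha e^{-2\rho}-N_2)$. Combining these,
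$$\frac{q\eta e^{2R_1}}{D_1-\delta}\le\alpha-e^{2\rho}N_2\le\alpha-tN_2.\qquad∎$$

## Appendix E. Converse of Theorem 4

For a given $s>0$, let $K(x,r)$ be the covariance matrix of
$$X_1^*=x\Sigma^*+\Delta^*,\qquad X_2^*=(1-x)\Sigma^*-\Delta^*,\tag{13}$$
where $\Sigma^*\sim\mathcal N(0,s)$ and $\Delta^*\sim\mathcal N(0,r)$ are independent. Every covariance matrix with $K_+=s$ has this form.

**Lemma 3.** *Let $X=(X_1,X_2)^\top$ have finite second moments, and let $T$ be arbitrary. Let $Y'=X_1+X_2+G$, with $G\sim\mathcal N(0,\mu)$ independent of $(X,T)$. There is a matrix $0\preceq K\preceq\mathbb E[XX^\top]$ with*
$$I(X;Y'|T)=\mathsf C(K_+/\mu),$$
$$I(X_1;Y'|X_2,T)\le\mathsf C(K_{1|2}/\mu),\qquad I(X_2;Y'|X_1,T)\le\mathsf C(K_{2|1}/\mu).$$

*Proof.* Scale so that $\mu=1$. Let $\Sigma=X_1+X_2$, and define $s$ by $\mathsf C(s)=I(X;Y'|T)$. If $s=0$, take $K=0$. Assume $s>0$.

Let $B$ be an independent Brownian motion, and let $\mathcal G_t$ be generated by $T$ and $(\tau\Sigma+B_\tau)_{\tau\le t}$. For a random variable $\Xi$, write $\Xi_t=\Xi-\mathbb E[\Xi|\mathcal G_t]$. The I-MMSE formula [19] states that
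$$\log(1+s)=\int_0^1\mathbb E\Sigma_t^2\,dt,\qquad2I(X_2;Y'|X_1,T)=\int_0^1\mathbb E\operatorname{Var}[\Sigma|X_1,\mathcal G_t]\,dt.\tag{14}$$
Choose $x$ so that $\Delta=X_1-x\Sigma$ satisfies
$$\int_0^1\frac{\mathbb E[\Sigma_t\Delta_t]}{1+ts}\,dt=0.$$
This linear equation is solvable because $s>0$. For real $a,b$, put
$$\ell_t(a,b)=\mathbb E\big(a(1+ts)\Sigma_t+b\Delta_t\big)^2-a^2s^2t.$$

*Monotonicity.* For $t<t'$, the variable $\zeta=(t'-t)\Sigma_t+B_{t'}-B_t$ is $\mathcal G_{t'}$-measurable. Conditional expectation minimizes squared error, so
$$\begin{aligned}\mathbb E\big(a(1+t's)\Sigma_{t'}+b\Delta_{t'}\big)^2&\le\mathbb E\big(a(1+t's)\Sigma_t+b\Delta_t-as\zeta\big)^2\\&=\mathbb E\big(a(1+ts)\Sigma_t+b\Delta_t\big)^2+a^2s^2(t'-t).\end{aligned}$$
Thus $\ell_t(a,b)$ is nonincreasing in $t$.

*Choice of $K$.* For $v\ge0$, let $\omega_v$ be the probability measure on $[0,1]$ with density $(1+v)/(1+tv)^2$. Its distribution function $t(1+v)/(1+tv)$ is nondecreasing in $v$. Also,
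$$\int_0^1\frac{v^2t}{(1+tv)^2}\,dt=\log(1+v)-\frac v{1+v}.\tag{15}$$
By (14), (15) and the choice of $x$,
$$\int\ell_t(a,b)\,d\omega_s=a^2s+b^2r,\qquad r:=\int\mathbb E\Delta_t^2\,d\omega_s.$$
Take $K=K(x,r)$. By monotonicity, $a^2s+b^2r\le\ell_0(a,b)\le\mathbb E(a\Sigma+b\Delta)^2$ for all $a,b$. Hence $K\preceq\mathbb E[XX^\top]$.

*The conditional bounds.* Let $v=K_{2|1}=\operatorname{Var}[\Sigma^*|X_1^*]\le s$. Let $c$ be the regression coefficient of $\Sigma^*$ on $X_1^*$, with $c=0$ if $X_1^*=0$. Then $1-cx=v/s$ and $v^2/s+c^2r=v$. Therefore
$$\mathbb E\operatorname{Var}[\Sigma|X_1,\mathcal G_t]\le\mathbb E\Big(\Sigma_t-\frac{c(x\Sigma_t+\Delta_t)}{1+tv}\Big)^2=\frac{\ell_t(v/s,-c)+v^2t}{(1+tv)^2}.$$
Since $v\le s$ and $\ell_t$ is nonincreasing,
$$\int\ell_t(v/s,-c)\,d\omega_v\le\int\ell_t(v/s,-c)\,d\omega_s=v.$$
With (14) and (15), this gives $2I(X_2;Y'|X_1,T)\le\log(1+v)$. Replacing $(x,\Delta)$ by $(1-x,-\Delta)$ proves the other bound with the same $K$. ∎

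Now consider a code with distortion $D^{(n)}$. Put $M=(M_1,M_2)$, $T_i=(Y^{i-1},S_T^{i-1})$ and $Y_i'=Y_i-A_i$. The sample $S_{T,i}$ is independent of $(M,T_i,Y_i')$, and $X_{k,i}$ is a function of $(M_k,T_i)$. Hence
$$I(M;Y^n,S_T^n)=\sum_i\big[h(Y_i'|T_i)-h(G)\big]=\sum_iI(X_{1,i},X_{2,i};Y_i'|T_i),$$
$$I(M_1;Y^n,S_T^n|M_2)=\sum_i\big[h(Y_i'|M_2,T_i)-h(G)\big]\le\sum_iI(X_{1,i};Y_i'|X_{2,i},T_i),$$
and likewise for $M_2$. By Fano's inequality, the left sides equal $n(R_1+R_2)+o(n)$ and $nR_1+o(n)$.

Adjoin a uniform time index to $T$ and apply Lemma 3. This gives (8a) and (8b) up to $o(1)$, with $K_{kk}\le P_k$. The matrix $\mathbb E[XX^\top]-K$ is positive semidefinite, so $\mathbb E(X_1+X_2)^2\le K_++\Gamma(K)$. Thus
$$h(Y^n)\le\tfrac n2\log2\pi e\big(\nu+K_++\Gamma(K)\big).$$

Conditioning each output on the current inputs gives $h(Y^n|M)\ge\frac n2\log(2\pi e\nu)$ and $h(Y^n|M,\tilde S^n)\ge\frac n2\log(2\pi e\eta)$. By Lemma 1, the latter implies
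$$h(Y^n|M)=I(\tilde S^n;Y^n,M)+h(Y^n|M,\tilde S^n)\ge\frac n2\log\frac{2\pi e\,q\eta}{D^{(n)}-\delta}.$$
Fano's inequality now gives (8c) up to $o(1)$.

Finally, pass to a convergent subsequence of the matrices $K$. The conditions persist because $K_{1|2}$ and $K_{2|1}$ are infima of linear functions of $K$, hence upper semicontinuous. ∎

## Appendix F. Achievability of Theorem 4

Fix $K$ satisfying (8). Put $g_k=e^{R_k}$, $v_k=g_k^2-1$ and $s=g_1^2g_2^2-1$, so that $K_+=\mu s$.

### A. Choice of Modes

A set of *modes* is a set of distinct reals $\lambda_j$ with $|\lambda_j|>1$. The matrix
$$\Pi_{jk}=\frac1{\lambda_j\lambda_k-1}=\sum_{l\ge1}(\lambda_j\lambda_k)^{-l}$$
is the Gram matrix of linearly independent sequences, so it is positive definite.

Let $w=\Pi^{-1}\mathbf 1$. The function $1-\sum_kw_k/(z\lambda_k-1)$ vanishes at every mode and tends to 1 at infinity. It therefore equals $\prod_k\lambda_k(z-\lambda_k)/(z\lambda_k-1)$. Its value at $0$ and its residue at $1/\lambda_1$ give
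$$\mathbf 1^\top\Pi^{-1}\mathbf 1=\prod_k\lambda_k^2-1,\qquad w_1=(\lambda_1^2-1)\prod_{k\ne1}\frac{\lambda_k(\lambda_1\lambda_k-1)}{\lambda_1-\lambda_k}.\tag{16}$$

Suppose first that $R_1,R_2>0$, and write $K=\mu K(x,r)$. Condition (8a) implies $r\ge\max\{r_1(x),r_2(x)\}$, where
$$r_1(x)=\frac{sv_2}{s-v_2}x^2,\qquad r_2(x)=\frac{sv_1}{s-v_1}(1-x)^2.\tag{17}$$
Move $x$ to the nearest point of $[0,1]$, and lower $r$ to this maximum. Neither diagonal entry of $K$ increases, so (8c) still holds. After exchanging the users if necessary, $r=r_1(x)$ and
$$x^*:=\frac{v_1g_2}{(g_1+g_2)(g_1g_2-1)}\le x\le1,$$
where $x^*$ is the point of $[0,1]$ at which $r_1=r_2$.

Give Encoder 1 the mode $\lambda_1=g_1$. Give Encoder 2 the modes $\lambda_2=-g_2/\gamma$ and $\lambda_3=\gamma$, where $1\le\gamma\le g_2$ and $\gamma<g_1$. A value of modulus one is deleted, which does not change (16).

The ratio $w_1/s$ is continuous in $\gamma$ and equals $x^*$ at $\gamma=1$. If $g_2\ge g_1$, it tends to infinity as $\gamma\uparrow g_1$. If $g_2<g_1$, its value at $\gamma=g_2$ is
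$$\frac{v_1g_2}{(g_1g_2+1)(g_1-g_2)}>1,$$
since the numerator exceeds the denominator by $g_1v_2$. We can therefore choose $\gamma$ with $w_1/s=x$.

Let $\varepsilon\sim\mathcal N(0,\Pi^{-1})$. By (16), the sum of its entries has variance $s$ and has covariance $xs$ with $\varepsilon_1$. Given $\varepsilon_1$, the other entries have as precision matrix the corresponding principal submatrix of $\Pi$. Applying (16) to that submatrix gives $\operatorname{Var}[\varepsilon_2+\varepsilon_3|\varepsilon_1]=v_2$. These three facts imply
$$\operatorname{Cov}(\varepsilon_1,\varepsilon_2+\varepsilon_3)=K(x,r_1(x))=K/\mu,\tag{18}$$
where the left side denotes the $2\times2$ covariance matrix.

If $R_2=0<R_1$, then $K_{11}\ge\mu v_1$. Replace $K$ by $\operatorname{diag}(\mu v_1,0)$ and use the single mode $g_1$. Then (8c) and (18) again hold. The case $R_1=0<R_2$ is symmetric. If both rates vanish, take $K=0$ and no modes.

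### B. Encoding

Transmission uses $B$ blocks of length $n$. In each block, mode $j$ carries a fresh submessage of rate slightly below $\log|\lambda_j|$, with message point $\theta_j$. Define
$$u_{1,i}=\lambda_1^i\theta_1,\qquad u_{2,i}=\lambda_2^i\theta_2+\lambda_3^i\theta_3,\qquad u_i=u_{1,i}+u_{2,i}.$$
Introduce the sequences $O_i=u_i+J_i$ and $O_i'=u_i+G_i$, and the linear predictors
$$\hat u_{k,i}=\mathbb E[u_{k,i}|O'^{\,i-1}],\qquad\hat u_i=\hat u_{1,i}+\hat u_{2,i},\qquad\check u_i=\mathbb E[u_i|O^{i-1}].$$

Let $P_0=\Gamma(K)-(\nu-\mu)s$. Condition (8c) says that
$$P_0\ge\nu(1+s)\big(e^{2R_s(D)}-1\big)\ge0.\tag{19}$$
In particular $\Gamma(K)>0$, since either $s>0$ or $K=0$. Put $\kappa_k=\sqrt{(P_k-K_{kk})/\Gamma(K)}$, so that $\kappa_1+\kappa_2=1$.

Let $z^n$ be an AWGN codeword of power at most $P_0$. It carries a description of the previous block that both encoders know, as specified below. In the first block its index is fixed. Encoder $k$ sends
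$$X_{k,i}=u_{k,i}-\hat u_{k,i}+\kappa_k(\hat u_i-\check u_i+z_i).$$
Then
$$Y_i=z_i+O_i-\check u_i.\tag{20}$$
By (20), both encoders compute $O_i$ recursively from the feedback, and then $O_i'=O_i-A_i$ from the SI-T. The encoding is therefore admissible.

### C. Power Analysis

Let $\Lambda=\operatorname{diag}(\lambda_j)$. Suppose $u^{i-1}$ is observed in white Gaussian noise of variance $\tau$. The conditional precision matrix of $\Lambda^i\theta$ is
$$\Lambda^{-2i}+\frac1\tau\sum_{l=1}^{i-1}\Lambda^{-l}\mathbf 1\mathbf 1^\top\Lambda^{-l}\longrightarrow\frac\Pi\tau.\tag{21}$$
For $\tau=\mu$, (18) shows that the covariance matrix of $(u_{k,i}-\hat u_{k,i})_{k=1,2}$ tends to $K$. For $\tau=\nu$, we get $\mathbb E(u_i-\check u_i)^2\to\nu s$.

The errors $u_{k,i}-\hat u_{k,i}$ are independent of $(O'^{\,i-1},A^{i-1})$, which determines $\hat u_i-\check u_i$. Hence $\mathbb E(\hat u_i-\check u_i)^2\to(\nu-\mu)s$. All these terms are centered and independent of $z^n$. The limiting power of Encoder $k$ is thus at most
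$$K_{kk}+\kappa_k^2\big((\nu-\mu)s+P_0\big)=P_k.$$

### D. Decoding and State Description

The innovations $O_i-\check u_i$ in (20) are independent Gaussian variables, independent of $z^n$. Their variances tend to $\nu(1+s)$. After skipping a fixed number of initial symbols, an AWGN code therefore conveys the index of $z^n$ with vanishing maximal error at rates approaching $\mathsf C(P_0/(\nu(1+s)))$. By (19), this is at least $R_s(D)$.

The decoder next computes $O^n$ from (20). By (21), it estimates $\theta_j$ with mean squared error $O(\lambda_j^{-2n})$. Lemma 2 recovers all submessages, at total rates approaching $R_1$ and $R_2$.

Let $\mathsf P$ be the orthogonal projection onto the complement of the span of the vectors $(\lambda_j^i)_{i\in[n]}$. Its kernel has dimension at most three. All three terminals know $\mathsf PJ^n=\mathsf PO^n$. Since $S'$ is a linear combination of $S_T$ and $J$, both encoders also know $\mathsf PS'^n$.

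In an orthonormal basis of the range of $\mathsf P$, this last vector is i.i.d. $\mathcal N(0,q\eta/\nu)$. Both encoders apply the same rate-distortion code to it, at a rate approaching $R_s(D)$. Its index selects $z^n$ in the next block. When $R_s(D)=0$, no index is sent.

The decoder adds the reproduction of $\mathsf PS'^n$ to $(Q/\nu)\mathsf PJ^n$. The component $(I-\mathsf P)\tilde S^n$ contributes at most $3q/n$ to the distortion. By (2), (3) and Lemma 1, the limiting distortion is at most $D$. The last block is not described, and its effect vanishes as $B\to\infty$. Remark 1 completes the proof. ∎

## Appendix G. Proof of Proposition 2

The case $R=0$ of (9) follows from $K=0$. Let $R>0$ and $g=e^R$. By (17), any feasible $K=\mu K(x,r)$ has $r\ge s/(4g^2)$. Hence
$$\Gamma(K)\le4P-2(K_{11}+K_{22})\le4P-\mu s(1+g^{-2}),$$
with equality at $x=\frac12$ and $r=s/(4g^2)$. Substitution into (8c) gives (9), since $s/g^2=e^{2R}-e^{-2R}$. Conversely, the left side of (9) is at least $\mu s$, so (9) implies $K_{kk}\le P$ for this choice.

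The inner bound of [1] uses auxiliary variables with law $P_UP_{W_1X_1|U}P_{W_2X_2|U}$. Write $\Omega_k=(U,W_1,W_2,X_k)$ and $\Omega=(\Omega_1,\Omega_2)$. Each $V_k$ is generated separately from $(\Omega_k,S_T,Y)$. The constraints include
$$R_1<I(X_1,V_1;Y|\Omega_2,V_2)+I(W_1;Y|S_T,U,W_2,X_2)-I(V_1;S_T,Y|\Omega_1),\tag{22}$$
its counterpart for $R_2$, and
$$R_1+R_2<I(\Omega,V_1,V_2;Y)-\sum_kI(V_k;S_T,Y|\Omega_k).\tag{23}$$

The Markov structure gives
$$I(V_1;Y|\Omega,V_2)\le I(V_1;S_T,Y|\Omega_1),\qquad I(X_1;Y|\Omega_2,V_2)\le I(X_1;Y,S_T|\Omega_2).$$
Thus (22) implies
$$R_1\le I(W_1,X_1;Y,S_T|U,W_2,X_2)=I(X_1;X_1+G|U).$$
With the same argument for $R_2$, we get $\mathbb E\operatorname{Var}[X_k|U]\ge\mu(e^{2R_k}-1)$. The inputs are independent given $U$, so
$$\mathbb E(X_1+X_2)^2\le4P-\mathbb E(X_1-X_2)^2\le4P-\mu\sum_k(e^{2R_k}-1).$$

The Markov structure also gives $\sum_kI(V_k;S_T,Y|\Omega_k)\ge I(V_1,V_2;S_T,Y|\Omega)$. Hence (23) implies
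$$R_1+R_2\le I(\Omega;Y)-I(V_1,V_2;S_T|\Omega,Y).$$
Given $(\Omega,Y)$, the variable $\tilde S$ is a function of $S_T$ and is Gaussian with variance $q\eta/\nu$. By the rate-distortion bound, the subtracted term is at least $R_s(D)$. Therefore
$$\nu\big(e^{2(R_1+R_2+R_s(D))}-1\big)\le4P-\mu\sum_k(e^{2R_k}-1).$$
This condition defines a closed convex set of rate pairs, so it also holds on the convex hull used in [1]. Setting $R_1=R_2=R$ proves the claim. ∎
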